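\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Convergence rates for random conservation laws with\\ discontinuous flux in rough planar reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

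\begin{document}
\maketitle

\begin{abstract}
We study the Buckley--Leverett equation in a two-dimensional reservoir whose permeability, porosity and fractional flow function are random and may jump across irregular, even fractal, interfaces. The Darcy velocity need not be bounded or of bounded variation. For data of arbitrarily small fractional Sobolev regularity, we prove that adapted entropy solutions exist, are unique and depend H\"older continuously on the data in $L^1$. We show that the standard combination of mixed finite elements and upwind finite volumes converges at an algebraic rate on meshes that ignore the interfaces. For waterflooding of a lognormal medium with exponential covariance we obtain every order below $1/2$, which is the best possible order even for constant permeability. Error versus work bounds for the multilevel Monte Carlo method follow.
\end{abstract}

\section{Introduction}

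Our subject is the propagation of geological uncertainty through the conservation law
\begin{equation}\label{eq:main}
\begin{aligned}
u_t+\dv\big(v(x)f(x,u)\big)&=0, && x\in D,\ 0<t<T,\\
v=K(x)\nabla P,\qquad \dv v&=0, && x\in D,
\end{aligned}
\end{equation}
in a domain $D\subset\R^2$. It describes the displacement of oil by water. The unknown $u$ is the volume of mobile oil per unit bulk volume, $-P$ is the pressure and $K$ is the permeability tensor. The fractional flow $f$ increases with $u$ and depends on $x$ through the porosity and the rock type. We prescribe $u(\cdot,0)=u_0$, the normal velocity $v\cdot n=b$ on $\partial D$, and $f=0$ where $b<0$.

In one space dimension $v$ is constant, and \eqref{eq:main} is a conservation law with monotone discontinuous flux. It is well posed in the class of adapted entropy solutions \cite{BJ,AP}. Convergence rates and flux stability for finitely many interfaces were proved in \cite{BR,Ruf}, and rates for Panov-type fluxes in \cite{GTV}. Badwaik, Klingenberg, Risebro and Ruf \cite{BKRR}, motivated by reservoir simulation, used \cite{BR,Ruf} to extend the multilevel Monte Carlo (MLMC) analysis of \cite{MS} to this equation. Their theory is one-dimensional and allows a bounded number of interfaces. It measures the coefficient in $L^\infty$, and the grid must be fitted to each sample. They ask for methods that need no treatment of the interfaces.

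A new difficulty appears in two dimensions, where the permeability determines the velocity. Geostatistical models combine discontinuous facies with lognormal fields, typically of exponential covariance. The resulting $v$ has only a fraction of a derivative and can be unbounded. MLMC has been used in computations with lognormal media \cite{MJM}, and the error in $v$ is understood for them \cite{GSU}. The transport step, however, lies outside the available error analysis:
\begin{itemize}
\item The order $1/2$ of the linear upwind scheme in $L^1$ is known for Lipschitz velocities \cite{MV}.
\item For Sobolev velocities there are rates in logarithmic Kantorovich--Rubinstein distances \cite{SS} and logarithmic regularity estimates for nonlinear schemes \cite{BBJ}.
\item For steady planar fields, the flow estimates of \cite{BM} assume $v\in BV$. The theory of \cite{Hau,ABC,BBDM} covers rougher fields but gives no rates.
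\end{itemize}

Our first aim is a \emph{quantitative theory for arbitrarily rough planar media}. For data in $W^{s,1}$, with any $s>0$, we prove that a function which violates the entropy inequalities by $\delta$ lies within $C\delta^\theta$ of the entropy solution (Theorem~\ref{thm:comp}). This gives H\"older stability in the $L^1$ norm of the data (Theorem~\ref{thm:wp}), so interfaces may move. It also gives the error bound $Ch^\theta$ on unfitted meshes (Theorem~\ref{thm:fv}). The constants are controlled well enough to treat random facies multiplied by a lognormal Mat\'ern field of any smoothness (Theorem~\ref{thm:mlmc}). To our knowledge these are the first error estimates for \eqref{eq:main} in such media.

Our second aim is the \emph{optimal order for the standard lognormal model}. For waterflooding with $K=e^Y$ and $Y$ of exponential covariance, Theorem~\ref{thm:half} states that
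\[
\E\sup_{t\le T}\norm{u(t)-u_h(t)}_{L^1(D)}\le C_\alpha h^\alpha\qquad\text{for every }\alpha<\tfrac12 .
\]
Thus essentially no order is lost, although the medium is not even $C^{1/2}$.

The first result uses pressure and stream function as coordinates, as in streamline simulation \cite{DK}. That they form a quasiconformal map is classical \cite{AN,AIM}. We use them to build Lipschitz approximate solutions whose Lipschitz constants grow only polynomially with the accuracy. The comparison with these approximations adapts ideas of Kuznetsov \cite{Kuz,BP} and of nonlinear semigroup theory \cite{CL,Ben}. The second result rests on cancellations along streamlines. Colombo, Hess-Childs and Rowan \cite{CHR} exploit such cancellations for velocities that are sums of independent finite range fields, with H\"older exponent above $1/2$. Our velocity is a nonlinear and nonlocal function of $Y$, and it sits at the critical exponent.

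Section~\ref{sec:pre} collects estimates for Darcy flow. Sections~\ref{sec:det} and~\ref{sec:ran} treat the deterministic and the random problem. Section~\ref{sec:num} analyzes the finite volume and Monte Carlo methods, and Section~\ref{sec:log} proves the optimal order. Section~\ref{sec:con} describes the limits of the theory.

\section{Preliminaries on planar Darcy flow}\label{sec:pre}

We write $\norm{\cdot}_p$ for the norm of $L^p(D)$, $D_r=\{x\in D:\dist(x,\partial D)>r\}$, and
\[
[g]_s=\iint_{D\times D}\frac{|g(x)-g(y)|}{|x-y|^{2+s}}\dd x\dd y .
\]
Mollifiers are normalized to have unit mass in $D$. Mollifying $g$ at scale $r$ changes it by at most $Cr^s[g]_s$ in $L^1$ and gives Lipschitz constant $C\norm{g}_\infty/r$. Norms of a function $c(x,\kappa)$ are taken by regarding it as a map from $D$ to $C([0,1])$.

\begin{assumption}\label{ass}
$D$ is a convex polygon, and $b\in L^\infty(\partial D)\setminus\{0\}$ has mean zero. The boundary consists of two arcs, with $b\le0$ on one and $b\ge0$ on the other. There are $\Lambda,A\ge1$, $s\in(0,1)$ and $q_0>2$ such that:
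\begin{enumerate}
\item[(i)] $K$ is symmetric and $\Lambda^{-1}\le e^{-H}K\le\Lambda$, where $H\in W^{1,q_0}(D)$ and $R=1+\norm{H}_\infty+\norm{\nabla H}_{q_0}$ satisfies $R^{q_0/(q_0-1)}\le\log A$.
\item[(ii)] $f(x,\cdot)$ is the inverse of a function $c(x,\cdot)$ on $[0,1]$ with $c(x,0)=0$ and
\[
\Lambda^{-1}(\kappa-\kappa')\le c(x,\kappa)-c(x,\kappa')\le\Lambda(\kappa-\kappa')^s\qquad\text{for }\kappa'\le\kappa .
\]
\item[(iii)] $0\le u_0\le c(\cdot,1)$ and $[K]_s+[c]_s+[u_0]_s\le A$.
\end{enumerate}
\end{assumption}

For media of bounded contrast one takes $H=0$. The factor $e^H$ will let us treat lognormal media with a deterministic $\Lambda$. Condition (ii) admits the degenerate Buckley--Leverett flux.

Throughout, $C\ge1$ and $\theta\in(0,1)$ may change from line to line. They depend only on $D,b,T,\Lambda,s,q_0$ and the shape regularity of the meshes, and \emph{not on $A$}. Given $\eps\in(0,1)$, we call a quantity \emph{moderate} if it is at most $C(A/\eps)^C$.

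We have $v=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$. The stream function $\psi$ minimizes $\int K^{-1}\nabla^\perp\psi\cdot\nabla^\perp\psi$ subject to $\psi=g$ on $\partial D$, where $g$ is a counterclockwise primitive of $b$. Set
\[
\Phi=(P,\psi),\qquad J=\det\nabla\Phi=v\cdot\nabla P=K^{-1}v\cdot v .
\]
Let $\varrho(x)$ be the largest $r\le1$ such that $H$ oscillates by at most $1$ on $B(x,r)\cap D$. The function $\varrho$ is $1$-Lipschitz, and $\varrho\ge A^{-C}/C$ by Morrey's inequality.

\begin{lemma}[Regularity of the velocity]\label{lem:ell}
There is $q>2$, independent of $A$, with $\norm{\nabla\Phi}_q\le CA^C$. If $\tilde K$ is symmetric, $(\Lambda A)^{-1}\le\tilde K\le\Lambda A$, and $\tilde v$ is its velocity, then
\begin{equation}\label{eq:vstab}
\norm{(K^{-1}-\tilde K^{-1})v}_2+\norm{v-\tilde v}_2\le CA^C\norm{K-\tilde K}_1^\theta .
\end{equation}
For each $\eps$ there are $v_*,J_*$ with moderate $W^{1,\infty}$ norms such that $\norm{v-v_*}_2+\norm{J-J_*}_1\le\eps$.
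\end{lemma}

\begin{proof}
On discs of radius $\min\varrho$, a constant multiple of the equation for $\psi$ has ellipticity constant $e\Lambda$. Meyers' higher integrability estimate \cite{Mey}, in its interior and boundary forms, and the energy estimate give the first claim. H\"older's inequality then bounds the first term of \eqref{eq:vstab}, and the energy estimate for $\psi-\tilde\psi$ bounds the second.

Now let $\tilde K$ be the mollification of $K$ at scale $r$, and let $\zeta$ be a cutoff that equals $1$ on $D_{2r}$ and $0$ off $D_r$. The interior $H^2$ estimate gives $\norm{\zeta\tilde v}_{H^1}\le C(A/r)^C$. The first two claims give $\norm{v-\zeta\tilde v}_2\le CA^Cr^\theta$. Choose $r$ with $1/r$ moderate and large enough, let $v_*$ be a suitable mollification of $\zeta\tilde v$, and put $J_*=\tilde K^{-1}v_*\cdot v_*$.
\end{proof}

We use two standard facts from \cite{AIM}. First, a nonconstant map in $W^{1,2}_{\rm loc}$ with $|\nabla\Psi|^2\le Q\det\nabla\Psi$ is open, discrete and sense preserving. Second, if such a map is injective on $B(x,2r)$, then for $B=B(x,r)$ and measurable $E\subset B$,
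\begin{equation}\label{eq:qc}
\Psi(B)\supset B\big(\Psi(x),C_Q^{-1}|\Psi(B)|^{1/2}\big),\qquad
\frac{|\Psi(E)|}{|\Psi(B)|}\ge C_Q^{-1}\Big(\frac{|E|}{|B|}\Big)^{C_Q}.
\end{equation}
These are the local quasisymmetry and area distortion estimates for quasiconformal maps.

\begin{lemma}[Flow coordinates]\label{lem:coord}
\leavevmode
\begin{enumerate}
\item[(a)] $\Phi$ is injective on $D$, and $\cO=\Phi(D)$ is open. For almost every $x\in\partial D$ with $b(x)<0$, the half-line $(-\infty,P(x)]\times\{\psi(x)\}$ misses $\cO$.
\item[(b)] If $B(x,2r)\subset D$, then $\Phi(B(x,r))\supset B(\Phi(x),(r/A)^C/C)$.
\item[(c)] For each $\eps$ there is $\sigma>0$ with $1/\sigma$ moderate and $|\{J<\sigma\}|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\Phi$ is continuous on $\overline D$, and the first fact applies to it. Apart from countably many values, each $\beta$ in the range of $g$ is attained at exactly two points: $x_-$ on the arc where $b\le0$, and $x_+$ on the other arc. For $a\ne P(x_\pm)$, the winding number of $\Phi|_{\partial D}$ about $(a,\beta)$ is therefore
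\[
1_{a<P(x_+)}-1_{a<P(x_-)} .
\]
It counts the preimages of $(a,\beta)$ with positive multiplicities. It is at most one, so no open set is covered twice, and the open map $\Phi$ is injective. It is at most zero for $a<P(x_-)$, so the half-line ending at $\Phi(x_-)$ misses the open set $\cO$. Finally, $b=0$ almost everywhere on the excluded level sets of $g$.

(b) Put $r(x)=\frac12\min\{\varrho(x),\dist(x,\partial D)\}$, $B_x=B(x,r(x))$ and $\mu(E)=|\Phi(E)|=\int_EJ$. For $r\le r(x)$, the estimates \eqref{eq:qc} apply to $\Psi=(e^{H(x)}P,\psi)$ with $Q=Q(\Lambda)$. Hence $\mu(B_x)$ and $\mu(B_y)$ are comparable if $|x-y|\le r(x)/2$. Chaining along the segment $S$ from $x$ to a fixed $x_0\in D$ gives
\[
\Big|\log\frac{\mu(B_x)}{\mu(B_{x_0})}\Big|\le C+C\int_S\frac{\dd\ell}{\dist(\cdot,\partial D)}+C\int_S\frac{\dd\ell}{\varrho}.
\]
By convexity, the first integral is at most $C+C|\log\dist(x,\partial D)|$.

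For the second, fix $2<q_1<q_0$. Morrey's inequality gives $\varrho^{-1}\le1+C(\mathcal M|\nabla H|^{q_1})^{1/q_1}$, where $\mathcal M$ is the maximal operator. Thus $\int_D\varrho^{-q_0}\le CR^{q_0}$. Since $\varrho$ is $1$-Lipschitz, averaging over $B(y,\varrho(y)/2)\cap D$ for $y\in S$ and applying Fubini's theorem yields $\int_S\varrho^{1-q_0}\le C\int_D\varrho^{-q_0}$. By H\"older's inequality,
\[
\int_S\varrho^{-1}\le CR^{q_0/(q_0-1)}\le C\log A .
\]

Since $g$ is not constant, $\mu(D)\ge(CA)^{-1}$. Since $\norm{J}_{q/2}\le CA^C$, half of this mass lies in $D_r$ for some $r\ge A^{-C}/C$. Covering $D_r$ by $CA^C$ discs $B_x$, we find $x\in D_r$ with $\mu(B_x)\ge A^{-C}/C$. The chaining estimate and \eqref{eq:qc} now give
\begin{equation}\label{eq:mass}
\mu(B(x,r))\ge(r/A)^C/C\qquad\text{for all }x\in D,\ r\le r(x).
\end{equation}
The first part of \eqref{eq:qc} and $e^{|H|}\le A$ imply (b) for $r\le r(x)$. The lower bound on $\varrho$ extends it to the remaining $r$.

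(c) Let $E=\{J<\sigma\}$ and $r=\eps\min\varrho/C$, so that $|D\setminus D_{2r}|\le\eps/2$. Cover $D_{2r}$ by $Cr^{-2}$ discs $B$ of radius $r$ centered in it. By \eqref{eq:qc} and \eqref{eq:mass},
\[
\sigma|B|\ge\mu(E\cap B)\ge C^{-1}(r/A)^C\big(|E\cap B|/|B|\big)^C .
\]
A moderate value of $1/\sigma$ therefore gives $|E\cap D_{2r}|\le\eps/2$.
\end{proof}

\section{Deterministic conservation laws in rough media}\label{sec:det}

The functions $c_\kappa=c(\cdot,\kappa)$ are steady states of \eqref{eq:main}. As in \cite{BJ,AP}, they take the place of Kru\v{z}kov's constants. Let $b^-=\max(-b,0)$.

\begin{definition}[Defect and entropy solution]
A measurable function $u$ with $0\le u(\cdot,t)\le c_1$ for all $t$ has \emph{defect} $\delta$ if $\norm{u(0)-u_0}_1\le\delta$ and
\begin{equation}\label{eq:ent}
\Big[\int_D|u(t)-c_\kappa|\varphi\Big]_{t_1}^{t_2}
\le\int_{t_1}^{t_2}\Big(\int_D|f(x,u)-\kappa|\,v\cdot\nabla\varphi+\kappa\int_{\partial D}b^-\varphi\Big)\dd t+\delta\norm{\varphi}_{W^{1,\infty}}
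\end{equation}
for all $0\le t_1\le t_2\le T$, all $\kappa\in[0,1]$ and all Lipschitz $\varphi\ge0$ on $\overline D$. An \emph{entropy solution} is a function with defect $0$.
\end{definition}

The definition makes sense for any integrable $v$. It shows directly that if $\tilde u$ has defect $\delta$ for $(\tilde v,\tilde c,\tilde u_0)$, then $c(x,\tilde f(x,\tilde u))$ has defect
\begin{equation}\label{eq:change}
\delta+C\big(\norm{v-\tilde v}_1+\norm{c-\tilde c}_1+\norm{u_0-\tilde u_0}_1\big)
\end{equation}
for $(v,c,u_0)$. This function differs from $\tilde u$ by at most $\norm{c-\tilde c}_1$ in $L^1(D)$.

\begin{theorem}[Comparison estimate]\label{thm:comp}
Under Assumption~\ref{ass}, any two functions $u,\tilde u$ with defect $\delta$ satisfy
\[
\sup_{t\le T}\norm{u(t)-\tilde u(t)}_1\le CA\delta^\theta .
\]
\end{theorem}

We compare both functions with an approximate implicit Euler sequence that is regular enough to be used in test functions.

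\begin{proposition}[Lipschitz approximate solutions]\label{prop:approx}
For every $\eps\in(0,1)$ there is a moderate $M\ge1$ with the following property. Put $\lambda=(\eps/M)^2$, $N=\lceil T/\lambda\rceil$ and $\eta=(\eps\lambda)^{1/s}$. There are $w_0,\dots,w_N\colon\overline D\to[0,1-\eta]$ with moderate Lipschitz constants, vanishing almost everywhere on $\{b<0\}$, such that $U_n=c(\cdot,w_n)$ satisfies
\begin{gather}
\norm{U_n-u_0}_1\le Mn\lambda+C\eps,\qquad\norm{v\cdot\nabla w_0}_1\le M+C\eps,\label{eq:ap1}\\
\norm{U_n-U_{n-1}+\lambda v\cdot\nabla w_n}_1\le C\eps\lambda\qquad(1\le n\le N).\label{eq:ap2}
\end{gather}
\end{proposition}

\begin{proof}
Write $y=(a,\beta)$ for points in the image plane of $\Phi$. By Lemmas~\ref{lem:ell} and~\ref{lem:coord}, $\cO$ has moderate diameter, and for Lipschitz $W$,
\begin{equation}\label{eq:cov}
v\cdot\nabla(W\circ\Phi)=J\,(\partial_aW)\circ\Phi,\qquad\int_DJ\,W\circ\Phi\dd x=\int_\cO W\dd y .
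\end{equation}
The second identity holds for all bounded measurable $W$.

\emph{(1) Transfer to flow coordinates.} Let $0\le\phi\le L$ be $L$-Lipschitz on $D$ and vanish off $D_{1/L}$. Extend $\phi\circ\Phi^{-1}$ by zero to $\R^2$ and put
\[
\phi^\sharp(y)=\inf_{y'\in\R^2}\big(\phi\circ\Phi^{-1}(y')+L'|y-y'|\big).
\]
This function is nonnegative, $L'$-Lipschitz and zero off $\cO$. If $\eps'\in(0,1)$ and $L'=C(AL/\eps')^C$, then
\[
\phi-\eps'\le\phi^\sharp\circ\Phi\le\phi .
\]
Indeed, apply Lemma~\ref{lem:coord}(b) at $x\in D_{1/L}$ with $r=\eps'/(2L)$. Every $y'$ either lies in $\Phi(B(x,r))$ or satisfies $L'|\Phi(x)-y'|\ge L$. Note that $\sharp$ preserves monotone and Lipschitz dependence on a parameter.

\emph{(2) The data.} By Assumption~\ref{ass}, $[f(\cdot,u_0)]_s\le\Lambda([u_0]_s+[c]_s)$. Mollify $f(\cdot,u_0)$, cut it off near $\partial D$ and apply step (1). This gives $W_0\colon\R^2\to[0,1]$, zero off $\cO$, and a moderate $M\ge1$ with
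\[
\norm{c(\cdot,W_0\circ\Phi)-u_0}_1\le\eps,\qquad\operatorname{Lip}W_0+\int|\partial_aW_0|\dd y\le M .
\]
This fixes $\lambda$, $N$ and $\eta$.

Next, mollify $c$ in $x$, interpolate it piecewise linearly in $\kappa$, and cut it off near $\partial D$. We get $c_*$ with moderate Lipschitz constant and $\norm{c-c_*}_1\le\eps\lambda$. Use Lemma~\ref{lem:coord}(c) to choose $\sigma$ with $|\{J<\sigma\}|\le\eps\lambda$, and Lemma~\ref{lem:ell} to choose $J_*$ with $\norm{J-J_*}_1\le\sigma\eps\lambda$. We have
\[
\Big|\frac{J}{\max(J_*,\sigma)}-1\Big|\le\frac{|J-J_*|}{\sigma}+1_{J<\sigma}.
\]
Applying step (1) to $c_*/\max(J_*,\sigma)$ thus gives a function $G(y,\kappa)$, with moderate Lipschitz constant $L$, such that
\begin{equation}\label{eq:G}
\int_D\sup_\kappa|J(x)G(\Phi(x),\kappa)-c(x,\kappa)|\dd x\le C\eps\lambda .
\end{equation}
It is nondecreasing in $\kappa$ and vanishes if $\kappa=0$ or $y\notin\cO$.

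\emph{(3) The implicit Euler sequence.} For each $\beta$ solve successively
\begin{equation}\label{eq:ode}
\lambda\partial_aW_n=G(y,W_{n-1})-G(y,W_n),\qquad W_n=0\ \text{ for }a\text{ near }-\infty .
\end{equation}
Then $0\le W_n\le1$ and $|\partial_aW_n|\le L/\lambda$. By Lemma~\ref{lem:coord}(a), $W_n\circ\Phi=0$ almost everywhere on $\{b<0\}$.

For two levels $\beta,\beta'$ set $Z_n=|W_n(a,\beta)-W_n(a,\beta')|$ and
\[
\Gamma_n=|G(a,\beta,W_n(a,\beta))-G(a,\beta,W_n(a,\beta'))| .
\]
Monotonicity of $G$ gives $\lambda\partial_aZ_n\le\Gamma_{n-1}-\Gamma_n+2L|\beta-\beta'|$. The sum over $n$ telescopes:
\[
\lambda\,\partial_a\sum_{n=1}^NZ_n\le L(M+2N)|\beta-\beta'| .
\]
Integrating over the range of $P$ shows that every $W_n$ has a moderate Lipschitz constant. In particular, no Gr\"onwall factor appears.

Monotonicity also gives $\partial_a|W_n-W_{n-1}|\le|\partial_aW_{n-1}|-|\partial_aW_n|$. Hence $\int|\partial_aW_n|\dd y\le M$ for all $n$, and $\int|G(y,W_n)-G(y,W_0)|\dd y\le Mn\lambda$ by \eqref{eq:ode}. By \eqref{eq:cov} and \eqref{eq:G}, the functions $\hat w_n=W_n\circ\Phi$ satisfy \eqref{eq:ap1} and \eqref{eq:ap2}.

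\emph{(4) Lipschitz truncation.} The norm $\norm{\nabla\hat w_n}_q$ is moderate. Put
\[
\check w_n(x)=\inf_{x'\in D}\big(\hat w_n(x')+L''|x-x'|\big).
\]
Then $0\le\check w_n\le\hat w_n$, so the boundary condition is preserved. By Morrey's inequality, $\check w_n=\hat w_n$ wherever $C(\mathcal M|\nabla\hat w_n|^q)^{1/q}\le L''$. The two functions and their gradients therefore agree outside a set of measure at most $C(\norm{\nabla\hat w_n}_q/L'')^q$. It follows that
\[
\norm{v\cdot\nabla(\hat w_n-\check w_n)}_1\le C\norm{v}_2\norm{\nabla\hat w_n}_q^{q/2}(L'')^{1-q/2}.
\]
Since $q>2$, a moderate $L''$ makes both this quantity and the exceptional measure smaller than $\eps\lambda$. So $\check w_n$ satisfies \eqref{eq:ap1} and \eqref{eq:ap2}. Finally let $w_n=(1-\eta)\check w_n$. This changes $U_n$ by at most $\Lambda\eta^s$ and $\lambda v\cdot\nabla w_n$ by at most $C\eta$ in $L^1$.
\end{proof}

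\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Fix $\eps$ and set $a_n(t)=\norm{u(t)-U_n}_1$. Let $\rho$ be a smooth probability density supported in $[0,\eta]$ with $|\rho'|\le C\eta^{-2}$. Take $\varphi=\rho(\kappa-w_n)$ in \eqref{eq:ent} and integrate over $\kappa$.

The left side is $a_n(t_2)-a_n(t_1)+O(\eta^s)$, and the boundary term is $O(\eta)$. The defect term is at most $\eps\lambda$, provided that
\begin{equation}\label{eq:small}
\delta\le(\eps/A)^C/C .
\end{equation}
After an integration by parts in $\kappa$, the flux term becomes
\[
-\int_{t_1}^{t_2}\!\!\int_D\int_0^1\sgn(u-c_\kappa)\rho(\kappa-w_n)\,v\cdot\nabla w_n\dd\kappa\dd x\dd t .
\]
On the support of the integrand, $|c_\kappa-U_n|\le\Lambda\eps\lambda$, and so
\[
\sgn(u-c_\kappa)(U_n-U_{n-1})\le|u-U_{n-1}|-|u-U_n|+C\eps\lambda .
\]
For $n\ge1$, \eqref{eq:ap2} therefore gives
\[
a_n(t_2)-a_n(t_1)\le\frac1\lambda\int_{t_1}^{t_2}(a_{n-1}-a_n)\dd t+C\eps(t_2-t_1+\lambda).
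\]
Take $t_2=t$ and $t_1=(t-\xi)^+$, and average over an exponential random variable $\xi$ of mean $\lambda$. The integrals of $a_n$ cancel, leaving
\[
a_n(t)\le e^{-t/\lambda}a_n(0)+\frac1\lambda\int_0^te^{-(t-t')/\lambda}a_{n-1}(t')\dd t'+C\eps\lambda .
\]
By \eqref{eq:ap1} we also have $a_n(0)\le Mn\lambda+C\eps$ and $a_0(t)\le Mt+C\eps$.

Let $S_n$ be a sum of $n$ independent copies of $\xi$. Because $\xi$ is memoryless, the functions $M\E|t-S_n|$ satisfy these three relations with equality and without the error terms. By induction,
\[
a_n(t)\le M\E|t-S_n|+C\eps(1+n\lambda)\le M\big(|t-n\lambda|+\lambda\sqrt n\big)+C\eps .
\]
Since $M\sqrt\lambda=\eps$, we conclude that
\begin{equation}\label{eq:close}
\norm{u(t)-U_n}_1\le C\eps\qquad\text{whenever }|t-n\lambda|\le\lambda .
\end{equation}
The same holds for $\tilde u$. Now minimize over the $\eps$ that satisfy \eqref{eq:small}. If there is no such $\eps<1$, the claim follows from $0\le u,\tilde u\le\Lambda$.
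\end{proof}

\begin{theorem}[Existence, uniqueness and stability]\label{thm:wp}
Under Assumption~\ref{ass} there is a unique entropy solution $u$, and $u\in C([0,T];L^1(D))$. If $(\tilde K,\tilde c,\tilde u_0)$ satisfies the assumption with the same constants, then
\[
\sup_{t\le T}\norm{u(t)-\tilde u(t)}_1\le CA\big(\norm{K-\tilde K}_1+\norm{c-\tilde c}_1+\norm{u_0-\tilde u_0}_1\big)^\theta .
\]
Moreover, $[u(t)]_\theta+[f(\cdot,u(t))]_\theta\le CA^C$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:defect} below, whose proof is independent of this theorem, and \eqref{eq:change} provide functions whose defects tend to zero. By Theorem~\ref{thm:comp} they converge in $L^1(D)$, uniformly in time, and the limit has defect zero. Time continuity follows from \eqref{eq:close}.

Uniqueness and stability follow from Theorem~\ref{thm:comp}, \eqref{eq:change} and \eqref{eq:vstab}. Here we reduce the power of $A$ by using $\min(1,A^Cd^\theta)\le Ad^{\theta/C}$.

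By \eqref{eq:close}, $f(\cdot,u(t))$ is within $C\eps$ of some $w_n$. Its $L^1$ modulus of continuity at scale $r$ is thus at most $C\eps+C(A/\eps)^Cr$, for every $\eps$. Optimizing in $\eps$ and using $u=c(x,f(x,u))$ gives the last claim.
\end{proof}

\section{Random conservation laws in rough media}\label{sec:ran}

\begin{definition}[Random data]
\emph{Random data} consist of an $L^1$-valued random variable $(K,c,u_0)$ and a random variable $A$ with $\E A^{p_0}<\infty$ for some $p_0>0$, such that Assumption~\ref{ass} holds almost surely with deterministic $D,b,\Lambda,s,q_0$. A \emph{random entropy solution} is a random variable in $C([0,T];L^1(D))$ that is almost surely an entropy solution.
\end{definition}

\begin{theorem}[Random entropy solutions]
All random data admit a random entropy solution, and it is almost surely unique.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:wp} to each sample. On each event $\{A\le m\}$ the solution is a continuous function of the data, so it is measurable.
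\end{proof}

From now on, constants may also depend on the law of the data. Let $Y$ be a centered stationary Gaussian field on $\R^2$ with a spectral density that satisfies
\begin{equation}\label{eq:spec}
S(\xi)\le C(1+|\xi|)^{-2-2\nu},\qquad0<\nu<1 .
\end{equation}
This covers every Mat\'ern field. The covariance $\sigma^2e^{-|x|/\ell}$ corresponds to $\nu=1/2$.

\begin{proposition}[Geostatistical media]\label{prop:geo}
Let $K=e^YK_0$. Suppose that $K_0$, $c$ and $u_0$ are measurable random fields, with $K_0$ symmetric, $\Lambda^{-1}\le K_0\le\Lambda$, $c$ as in Assumption~\ref{ass}(ii), $0\le u_0\le c_1$, and
\[
\E\big(|K_0(x)-K_0(y)|+\norm{c(x,\cdot)-c(y,\cdot)}_{C([0,1])}+|u_0(x)-u_0(y)|\big)\le C|x-y|^\nu .
\]
Then $(K,c,u_0)$ are random data. If only $Y$ is random, then $A$ has moments of all orders.
\end{proposition}

No independence is required. The hypothesis holds, for example, for facies defined by thresholding a Mat\'ern field or by a Poisson--Voronoi tessellation.

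\begin{proof}
Decrease $s$ so that $s<\nu$. The seminorms $[K_0]_s$, $[c]_s$ and $[u_0]_s$ are integrable by Fubini's theorem, while $[Y]_s$ and $e^{\norm{Y}_\infty}$ have all moments. Hence $[K]_s^{1/2}$ is integrable, and $[K]_s$ has all moments if $K_0$ is deterministic.

Choose $\Lambda_0$ with $\mathbb P(\norm{Y}_\infty\le\Lambda_0)\ge1/2$. Borell's isoperimetric inequality \cite{LT} says that, with probability at least $1-e^{-r^2/2}$, there is $H$ of Cameron--Martin norm at most $r$ with $\norm{Y-H}_\infty\le\Lambda_0$. By \eqref{eq:spec}, the Cameron--Martin space embeds in $H^{1+\nu}(D)$, and hence in $W^{1,q_0}(D)$ for some $q_0>2$. Thus Assumption~\ref{ass}(i) holds with $\Lambda e^{\Lambda_0}$ in place of $\Lambda$ and with a random $R$ that has Gaussian tails. Since $q_0/(q_0-1)<2$, the variable $\exp(R^{q_0/(q_0-1)})$ has all moments.
\end{proof}

This use of Borell's inequality is modeled on \cite{CLL}.

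\section{Numerical approximation of random entropy solutions}\label{sec:num}

\subsection{Finite volume method}

Take a shape regular triangulation of $D$, unrelated to the data, with cells $\cC_i$ of diameter at most $h\le1/2$. Let $K_h,c_h,u_{0,h}$ be constant on each cell. We require that $K_h$ is symmetric with $(\Lambda A)^{-1}\le K_h\le\Lambda A$, that $c_h$ satisfies Assumption~\ref{ass}(ii), and that $0\le u_{0,h}\le c_h(\cdot,1)$. Put
\[
d_h=\norm{K-K_h}_1+\norm{c-c_h}_1+\norm{u_0-u_{0,h}}_1 .
\]
Cell averages give $d_h\le CAh^s$.

Let $v_h=\nabla^\perp\psi_h$, where $\psi_h$ minimizes $\int K_h^{-1}v_h\cdot v_h$ among continuous piecewise linear functions equal to $g$ at the boundary nodes. This is the velocity of the lowest order Raviart--Thomas method.

Discard the edges through which $v_h$ has no flux, and attach a ghost cell to each remaining boundary edge. An edge $e$ then carries a flux $F_e>0$ from a cell $e^-$ to a cell $e^+$. We write $[\phi]_e=\phi_{e^+}-\phi_{e^-}$. The index $i$ never denotes a ghost cell, and
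\begin{equation}\label{eq:cons}
\sum_{e^+=i}F_e=\sum_{e^-=i}F_e .
\end{equation}
Let $f_i$ be the inverse of $c_i=c_h|_{\cC_i}$. The upwind scheme starts from $u_{0,h}$ and reads
\begin{equation}\label{eq:fv}
u_i^{n+1}=u_i^n-\frac{\Dt}{|\cC_i|}\sum_{e^+=i}F_e[w^n]_e,\qquad w_i^n=f_i(u_i^n),
\end{equation}
with $w^n=0$ in the inflow ghost cells. We assume that $\Dt\le h$ and impose the CFL condition $2\Lambda\Dt\sum_{e^+=i}F_e\le|\cC_i|$. We set $t^n=n\Dt$ and $u_h=u_i^n$ on $\cC_i\times[t^n,t^{n+1})$.

\begin{lemma}[Consistency]\label{lem:defect}
We have $\norm{v-v_h}_2\le CA^C(h+d_h)^\theta$. The function $u_h$ has defect $C(1+\norm{v_h}_1)h^{1/2}$ for the data $(v_h,c_h,u_{0,h})$.
\end{lemma}

\begin{proof}
Let $I_h$ denote nodal interpolation and $\Pi_h$ cell averaging. Testing the equations for $\psi$ and $\psi_h$ with $\psi_h-I_h\psi$ gives
\begin{equation}\label{eq:strang}
\norm{v-v_h}_2\le CA^C\big(\norm{\nabla(\psi-I_h\psi)}_2+\norm{(K^{-1}-K_h^{-1})v}_2\big).
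\end{equation}
For $2<q_1<q$, the operator $I_h$ is stable in the $W^{1,q_1}$ seminorm on each cell and reproduces affine functions. Hence $\norm{\nabla(\psi-I_h\psi)}_{q_1}\le C\norm{v-\Pi_hv}_{q_1}$. Lemma~\ref{lem:ell} gives $\norm{v-\Pi_hv}_2\le\eps+C(A/\eps)^Ch$ for all $\eps$. Interpolation with $L^q$ and \eqref{eq:vstab} prove the first claim.

The second claim uses the weak BV argument of \cite{EGH}. The scheme is monotone, so $0\le w_i^n\le1$, and with $z=|w^n-\kappa|$,
\begin{equation}\label{eq:dent}
|\cC_i|\big(|u_i^{n+1}-c_i(\kappa)|-|u_i^n-c_i(\kappa)|\big)\le-\Dt\sum_{e^+=i}F_e[z]_e .
\end{equation}
Since $f_i$ is $\Lambda$-Lipschitz, Taylor's formula, the Cauchy--Schwarz inequality and the CFL condition give
\[
|\cC_i|\int_{u_i^n}^{u_i^{n+1}}f_i\le-\Dt\sum_{e^+=i}F_e\Big(\tfrac12[(w^n)^2]_e+\tfrac14[w^n]_e^2\Big).
\]
By \eqref{eq:cons}, the sum of the terms $F_e[(w^n)^2]_e$ reduces to a nonnegative outflow term. Therefore
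\begin{equation}\label{eq:wbv}
\sum_n\Dt\sum_i\sum_{e^+=i}F_e[w^n]_e^2\le C .
\end{equation}

Let $\varphi_i$ and $\varphi_e$ be the cell and edge means of $\varphi$. The divergence theorem on each cell gives
\[
-\sum_i\sum_{e^+=i}F_e[z]_e\varphi_e\le\int_Dz\,v_h\cdot\nabla\varphi+\kappa\sum_{e\text{ inflow}}F_e\varphi_e .
\]
The last sum is at most $\int b^-\varphi+Ch\norm{\nabla\varphi}_\infty$. Multiply \eqref{eq:dent} by $\varphi_i$ and sum over $i$ and $n$. Shape regularity gives $\sum_i\sum_{e^+=i}F_e(\operatorname{diam}\cC_i)^2\le Ch\norm{v_h}_1$. By \eqref{eq:wbv}, replacing $\varphi_i$ with $\varphi_e$ thus costs at most $C(h\norm{v_h}_1)^{1/2}\norm{\nabla\varphi}_\infty$. Passing from grid times to arbitrary $t_1,t_2$ costs at most $C\Dt(1+\norm{v_h}_1)\norm{\varphi}_{W^{1,\infty}}$.
\end{proof}

\begin{theorem}[Convergence rate of the finite volume method]\label{thm:fv}
Under Assumption~\ref{ass},
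\[
\sup_{t\le T}\norm{u(t)-u_h(t)}_1\le CA(h+d_h)^\theta .
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:defect}, \eqref{eq:change} and Theorem~\ref{thm:comp}, and reduce the power of $A$ as before.
\end{proof}

Fractional regularity is both the hypothesis and a conclusion of Theorem~\ref{thm:wp}. The theory can therefore be iterated, which allows feedback of the saturation on the pressure.

\begin{corollary}[Sequential coupling]
Fix $0=T_0<\dots<T_k=T$ and a positive H\"older continuous total mobility $m$ on $[0,1]$. On $[T_l,T_{l+1}]$, replace $K$ by $m(f(x,u(x,T_l)))K$, and do the same in the scheme. Then Theorem~\ref{thm:fv} remains valid, with $C$ and $\theta$ depending also on $m$ and $k$.
\end{corollary}

\begin{proof}
Use induction on $l$. By Theorem~\ref{thm:wp}, the data at time $T_l$ satisfy Assumption~\ref{ass} with a smaller $s$, a larger $\Lambda$, and $CA^C$ in place of $A$. By the induction hypothesis, the discrete data at $T_l$ are within $CA^C(h+d_h)^\theta$ of them. Now apply Theorem~\ref{thm:fv}.
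\end{proof}

\subsection{Monte Carlo and multilevel Monte Carlo methods}

Let $E_M$ denote the average of $M$ independent samples. For $h_l=2^{-l}h_0$, the MLMC estimator \cite{Gil,MS} is
\[
E^L(t)=\sum_{l=0}^LE_{M_l}[u_{h_l}(t)-u_{h_{l-1}}(t)],\qquad u_{h_{-1}}=0,
\]
with independent samples on different levels. We assume that the discrete data and time steps are measurable and that $\E\min(1,d_h)\le Ch^{s'}$ for some $s'>0$. This holds for cell averages. In the setting of Proposition~\ref{prop:geo} it also holds for the values at the barycenters.

\begin{theorem}[Error and work estimates]\label{thm:mlmc}
For all random data there is $\alpha>0$ such that
\begin{equation}\label{eq:mean}
\E\sup_{t\le T}\norm{u(t)-u_h(t)}_1\le Ch^\alpha .
\end{equation}
For every $\alpha$ with this property and every $t\le T$,
\begin{align*}
\E\norm{\E u(t)-E_M[u_h(t)]}_1^2&\le C\big(h^{2\alpha}+M^{-1}\big),\\
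\E\norm{\E u(t)-E^L(t)}_1^2&\le C\Big(h_L^{2\alpha}+\sum_{l=0}^LM_l^{-1}h_l^\alpha\Big).
\end{align*}
Suppose that one sample has expected cost at most $Ch^{-\omega}$, with $\omega>\alpha$. Then expected work $W$ suffices for a root mean square error $CW^{-\alpha/(\omega+2\alpha)}$ with Monte Carlo, and $CW^{-\alpha/(\omega+\alpha)}$ with MLMC.
\end{theorem}

\begin{proof}
The error is bounded. By Theorem~\ref{thm:fv}, for any $\iota>0$ its mean is therefore at most
\[
C\,\mathbb P(A>h^{-\iota})+Ch^{-\iota}\,\E\min(1,h+d_h)^\theta .
\]
A small $\iota$ gives \eqref{eq:mean}, which bounds the bias. We bound the sampling error in $L^2(D)$, as in \cite{BKRR}. There the variances add, and
\[
\E\norm{u_{h_l}-u_{h_{l-1}}}_2^2\le C\,\E\norm{u_{h_l}-u_{h_{l-1}}}_1\le Ch_l^\alpha .
\]
For Monte Carlo take $M=\lceil h^{-2\alpha}\rceil$. For MLMC take $M_l=\lceil h_L^{-\alpha}(h_l/h_L)^{(\alpha+\omega)/2}\rceil$, which gives error $Ch_L^\alpha$ and work $Ch_L^{-\alpha-\omega}$.
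\end{proof}

\section{The optimal order for lognormal reservoirs}\label{sec:log}

We now consider the standard waterflood. Let $D=(0,1)^2$, with $b=-1$ on the left side, $b=1$ on the right side and $b=0$ elsewhere. Let $f=f(u)$ satisfy Assumption~\ref{ass}(ii) with $f(1)=1$, and let $u_0=1$. The scheme uses $f$ and $u_0$ exactly, and $K_h$ consists of cell averages or barycentric values.

\begin{theorem}[Optimal order]\label{thm:half}
Let $K=e^Y$, where $Y$ satisfies \eqref{eq:spec} with $\nu=1/2$. For all $\alpha<1/2$ and $1\le p<\infty$,
\[
\Big(\E\sup_{t\le T}\norm{u(t)-u_h(t)}_1^p\Big)^{1/p}\le C_{\alpha,p}\,h^\alpha .
\]
\end{theorem}

The exponent $1/2$ cannot be exceeded in this class. For $Y=0$, $f(u)=u$ and squares cut by parallel diagonals, \eqref{eq:fv} is the one-dimensional upwind scheme, whose binomial profile has width of order $h^{1/2}$. With the nominal cost exponent $\omega=3$ of an explicit planar scheme, Theorem~\ref{thm:mlmc} now gives every MLMC rate below $1/7$.

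For nonnegative random $X$ and deterministic $y$, we write $X\prec y$ if $(\E X^p)^{1/p}\le C_{p,\iota}h^{-\iota}y$ for all $p<\infty$ and $\iota>0$. The constants must be uniform in $h$ and in the parameters $x$ and $j$ below. This relation is preserved by products and by sums of $O(|\log h|)$ terms.

Split $Y=\sum_{j\ge0}Y_j$ into independent parts, with frequencies $|\xi|<1$ for $j=0$ and $2^{j-1}\le|\xi|<2^j$ otherwise. Put $Z=\sum_{2^j\le1/h}Y_j$. Gaussian moment bounds and Sobolev's inequality give, for $2^j\le1/h$,
\begin{equation}\label{eq:Y}
\norm{\nabla^kY_j}_\infty\prec2^{j(k-1/2)},\qquad\norm{Z}_{C^{1/2}}\prec1,\qquad\norm{Y-Z}_\infty\prec h^{1/2}.
\end{equation}
\emph{In the rest of this section, $v,P,\psi,J$ belong to the smooth permeability $e^Z$}, and $P(0)=0$. Proposition~\ref{prop:geo} applies to $Z$ uniformly in $h$, so $A\prec1$.

\subsection{Regularity of the time of flight}

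\begin{lemma}\label{lem:speed}
We have $\norm{1/|v|}_\infty\prec1$, and $\norm{v}_{C^\beta}\prec h^{-C(\beta-1/2)}$ for $1/2\le\beta\le3/4$.
\end{lemma}

\begin{proof}
Reflect $Z$ evenly and $\psi$ oddly in the horizontal sides. We obtain the same problem on $(0,1)\times(-1,2)$, with boundary values $\psi=x_2$. Apply Schauder estimates \cite{GT} on discs of radius comparable to $(1+\norm{Z}_{C^\beta})^{-1/\beta}$. Since $|\psi|\le2$, they give $\norm{v}_{C^\beta}\le C(1+\norm{Z}_{C^\beta})^C$. Interpolation between $\beta=1/2$ and $\beta=3/4$ proves the second claim.

On the vertical sides $v_1=1$, so $v_1\ge1/2$ within distance $(2\norm{v}_{C^{1/2}})^{-2}$ of them. For the other points we use the following fact. There is $\delta_0>0$ such that, if $B(x,2r)$ lies in the reflected domain and $r^{1/2}\norm{Z}_{C^{1/2}}\le\delta_0$, then
\[
J(x)\ge\delta_0\,r^{-2}\int_{B(x,r)}J .
\]
Suppose this fails along a sequence $\delta_0\to0$. Rescale the maps $(e^{Z(x)}P,\psi)$ from $B(x,r)$ to the unit disc, so that they fix the origin and their images have unit area. By Schauder estimates a subsequence converges in $C^1_{\rm loc}$ to a holomorphic function whose derivative vanishes at the origin. It is nonconstant by \eqref{eq:qc}. As a locally uniform limit of injective maps it is then injective, a contradiction.

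We may choose $r$ with $1/r\prec1$, and \eqref{eq:mass} on the reflected domain completes the proof.
\end{proof}

The function $P$ increases along trajectories of $v$ at the rate $J$. Hence every level set $\{\psi=\beta\}$, $0<\beta<1$, is a single streamline from the left side to the right side. Since $|\nabla P|^{\pm1}\prec1$ uniformly, the length of a streamline inside a disc of radius $r$, divided by $r$, is $\prec1$, uniformly over all streamlines and discs.

Let $\tau(x)$ be the time of flight from the left side to $x$. It is smooth in $D$, $v\cdot\nabla\tau=1$, and $\norm{\tau}_\infty\prec1$. The map $(\tau,\psi)$ is injective and preserves area. In particular,
\begin{equation}\label{eq:slab}
|\{a<\tau\le a'\}|\le a'-a .
\end{equation}

\begin{lemma}[The time of flight is almost Lipschitz]\label{lem:tof}
We have $|\nabla\tau(x)|\prec1$ for $x\in D$. Consequently $\norm{\nabla\tau}_4\prec1$.
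\end{lemma}

\begin{proof}
\emph{(1) An identity.} Let $\mathbf e=v/|v|=(\cos\vartheta,\sin\vartheta)$ and $\mathbf n=\nabla\psi/|v|$. For scalar $\phi$ we have $\curl(\phi\mathbf e)=\phi\,\partial_{\mathbf e}\vartheta-\partial_{\mathbf n}\phi$. Thus $\curl(e^{-Z}v)=0$ reads $\partial_{\mathbf n}\log|v|=\partial_{\mathbf e}\vartheta+\partial_{\mathbf n}Z$. Write $\nabla\tau=v/|v|^2+\zeta\nabla\psi$ and take the curl. This gives
\[
\partial_{\mathbf e}\zeta=-|v|^{-2}\big(2\,\partial_{\mathbf e}\vartheta+\partial_{\mathbf n}Z\big),\qquad\zeta=-v_2/|v|^2\ \text{ on the left side}.
\]
We integrate along $\Gamma=\{\psi=\psi(x)\}$ up to $x$. For $\beta>1/2$, Young's inequality \cite{You} bounds $\int|v|^{-2}\dd\vartheta$ by the product of the $C^\beta$ norms of the two functions and a power of the length. By Lemma~\ref{lem:speed}, with $\beta$ close to $1/2$, this term is $\prec1$. It remains to prove, for $2^j\le1/h$, that
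\begin{equation}\label{eq:goal}
\Big|\int_\Gamma\chi\,\partial_{\mathbf n}Y_j\dd\ell\Big|\prec1,\qquad\text{where }\chi=|v|^{-2}1_{P<P(x)} .
\end{equation}
Both $\Gamma$ and $\chi$ depend on $Y_j$. We remove this dependence by resampling.

\emph{(2) Resampling one frequency band.} Let primes denote the objects obtained by replacing $Y_j$ in $Z$ with an independent copy $Y_j'$. We claim that
\begin{equation}\label{eq:resample}
\norm{\psi-\psi'}_\infty\prec2^{-3j/2},\qquad\norm{v-v'}_\infty+\norm{P-P'}_\infty\prec2^{-j/2}.
\end{equation}
The standard deviation of a linear functional of $Y_j$ is its supremum over the Cameron--Martin unit ball. By \eqref{eq:spec}, the elements $\phi$ of this ball satisfy
\begin{equation}\label{eq:CM}
\operatorname{supp}\hat\phi\subset\{|\xi|\le2^j\},\qquad\norm{\phi}_{L^2(\R^2)}\le C2^{-3j/2}.
\end{equation}

Following Maurey and Pisier \cite{LT}, join $Y_j$ to $Y_j'$ by the path $Y_j\cos t+Y_j'\sin t$, $0\le t\le\pi/2$. The resulting field $Z_t$ has the law of $Z$. Its derivative $\dot Z_t$ is independent of $Z_t$ and has the law of $Y_j$. The derivative of the stream function solves
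\[
\dv(e^{-Z_t}\nabla\dot\psi_t)=\dv(e^{-Z_t}\dot Z_t\nabla\psi_t),\qquad\dot\psi_t|_{\partial D}=0 .
\]
For every $p>2$, Stampacchia's estimate \cite[Thm.~8.16]{GT} gives
\[
\norm{\dot\psi_t}_\infty\le C_pe^{2\norm{Z_t}_\infty}\norm{\nabla\psi_t}_\infty\norm{\dot Z_t}_p .
\]
Given $Z_t$, the value $\dot\psi_t(y)$ is a centered Gaussian. By \eqref{eq:CM} and Bernstein's inequality, its standard deviation is $\prec2^{-3j/2}2^{j(1-2/p)}$. Taking $p$ close to $2$ and integrating in $t$ gives $|\psi(y)-\psi'(y)|\prec2^{-3j/2}$.

A union bound over a grid of spacing $h^2$, together with the Lipschitz bounds on $\psi$ and $\psi'$, gives the first part of \eqref{eq:resample}. Interpolation with the $C^{3/2}$ bound gives the estimate for $v-v'$. The estimate for $P-P'$ follows from $\nabla P=e^{-Z}v$.

\emph{(3) Replacing the weight.} Let $\chi_*$ be the mollification of $\chi'$ at scale $2^{-j}$. Then $\norm{\chi_*}_\infty\prec1$ and $\norm{\nabla\chi_*}_\infty\prec2^j$. By \eqref{eq:resample} and Lemma~\ref{lem:speed}, $|\chi-\chi_*|\prec2^{-j/2}$ uniformly outside the set
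\[
\{|P-P(x)|\le2\norm{P-P'}_\infty+2^{-j}\norm{\nabla P'}_\infty\}.
\]
This set meets $\Gamma$ in length $\prec2^{-j/2}$. Since $\norm{\nabla Y_j}_\infty\prec2^{j/2}$, we may replace $\chi$ by $\chi_*$ in \eqref{eq:goal}.

\emph{(4) Replacing the curve.} The symmetric difference of $\{\psi<\psi(x)\}$ and $\{\psi'<\psi'(x)\}$ has area at most $4\norm{\tau}_\infty\norm{\psi-\psi'}_\infty\prec2^{-3j/2}$. It meets $\partial D$ in length $\prec2^{-3j/2}$. Moreover, $\norm{\dv(\chi_*\nabla Y_j)}_\infty\prec2^{3j/2}$. By the divergence theorem, we may replace $\Gamma$ by $\Gamma'$.

\emph{(5) The Gaussian integral.} Now $\Gamma'$ and $\chi_*$ are independent of $Y_j$, so $\int_{\Gamma'}\chi_*\partial_{\mathbf n'}Y_j\dd\ell$ is conditionally a centered Gaussian. If $\phi$ satisfies \eqref{eq:CM}, then $|\nabla\phi|^2\le C|\nabla\phi|^2*|k_j|$, where $k_j=4^jk(2^j\cdot)$ for a fixed Schwartz function $k$. The length bound for streamlines gives $\sup_y\int_{\Gamma'}|k_j(\cdot-y)|\dd\ell\prec2^j$. Hence, uniformly in $\phi$,
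\[
\int_{\Gamma'}|\nabla\phi|^2\dd\ell\prec2^j\norm{\nabla\phi}_{L^2(\R^2)}^2\le C .
\]
The conditional standard deviation is therefore $\prec1$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{The error in terms of the time of flight}

The entropy solution of $U_t+f(U)_\sigma=0$ on $\R$ with datum $1_{\sigma>0}$ is
\begin{equation}\label{eq:U}
U(\sigma,t)=\int_0^11_{\sigma>t\check f'(z)}\dd z ,
\end{equation}
where $\check f$ is the convex envelope of $f$, so that $0\le\check f'\le\Lambda$. The next lemma is deterministic and holds for every mesh. Its proof uses a discrete corrector, in the spirit of \cite{BGP}.

\begin{lemma}\label{lem:sharp}
Let $u_h$ be computed from any $K_h$, and put
\[
\gamma=\big(h^{1/2}+\norm{v_h-v}_2\big)(1+\norm{v_h}_2)(1+\norm{\nabla\tau}_4).
\]
Then $\sup_{t\le T}\norm{u_h(t)-U(\tau,t)}_1\le C\gamma$.
\end{lemma}

\begin{proof}
We may assume $\gamma\le1$. For a function $\phi$ on cells and ghost cells, set
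\[
(B\phi)_i=\sum_{e^-=i}F_e[\phi]_e,\qquad\cD(\phi)^2=\sum_eF_e[\phi]_e^2 .
\]
The total inflow and the total outflow both equal one.

\emph{(1) A discrete time of flight.} Let $\tau_e$ be the mean of $\tau$ on $e$. Let $\bar\tau$ be the cell mean of $\tau$, and let it equal $\tau_e$ in ghost cells, so that it vanishes in the inflow ghost cells. Put $d_e=\bar\tau_{e^+}-\tau_e$. For $e\subset\partial\cC_i$ we have $|\bar\tau_i-\tau_e|^2\le C\int_{\cC_i}|\nabla\tau|^2$, and $F_e\le h|v_h|$ on $\cC_i$. Hence
\[
\cD(\bar\tau)^2+\sum_eF_ed_e^2\le Ch\int_D|v_h||\nabla\tau|^2\le C\gamma^2 .
\]
The divergence theorem gives
\begin{equation}\label{eq:Btau}
(B\bar\tau)_i=|\cC_i|+\int_{\cC_i}(v_h-v)\cdot\nabla\tau+r_i,\qquad r_i=\sum_{e^-=i}F_ed_e-\sum_{e^+=i}F_ed_e .
\end{equation}
If $\phi$ vanishes in the ghost cells, then summation by parts and \eqref{eq:cons} give
\begin{equation}\label{eq:sbp}
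\Big|\sum_i\phi_ir_i\Big|\le C\gamma\,\cD(\phi),\qquad-\sum_i\phi_i(B\phi)_i=\tfrac12\cD(\phi)^2 .
\end{equation}
So the system $|\cC_i|z_i-(Bz)_i=r_i$, with zero ghost values, has a solution, and $\norm{z}_2+\cD(z)\le C\gamma$. The function $\sigma=\bar\tau+z$ satisfies
\begin{equation}\label{eq:sigma}
\sum_i\big|(B\sigma)_i-|\cC_i|\big|+\cD(\sigma)\le C\gamma .
\end{equation}

\emph{(2) Level sets.} We claim that
\begin{equation}\label{eq:level}
\sup_{a\in\R}\norm{1_{\sigma>a}-1_{\tau>a}}_1\le C\gamma .
\end{equation}
Let $G$ be the mollification at scale $\gamma$ of $(y_1,y_2)\mapsto|(y_1-a)^+-(y_2-a)^+|$. Then
\[
0\le G\le|y_1-y_2|+C\gamma,\qquad|\nabla G|\le C,\qquad|\nabla^2G|\le C/\gamma .
\]
The function $\partial_1G+\partial_2G$ is nonnegative. It equals one if $a$ lies between $y_1$ and $y_2$ at distance more than $\gamma$ from both.

Evaluate $G$ at $(\sigma,\bar\tau)$. Since $\sigma=\bar\tau$ in ghost cells, \eqref{eq:cons} gives $\sum_i(BG)_i\le C\gamma$. By Taylor's formula,
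\[
\sum_i\big((\partial_1G)_i(B\sigma)_i+(\partial_2G)_i(B\bar\tau)_i\big)\le C\gamma .
\]
Use \eqref{eq:sigma} in the first term. In the second use \eqref{eq:Btau} and \eqref{eq:sbp} with $\phi=\partial_2G$, set to zero in ghost cells, for which $\cD(\phi)\le C$. We obtain $\int_D(\partial_1G+\partial_2G)(\sigma,\bar\tau)\le C\gamma$.

Thus, for every $a$, the sets $\{\sigma\le a,\ \bar\tau>a+3\gamma\}$ and $\{\sigma>a,\ \bar\tau\le a-3\gamma\}$ have measure at most $C\gamma$. Also, $|\{|\bar\tau-\tau|>\gamma\}|\le Ch^2\norm{\nabla\tau}_2^2/\gamma^2\le C\gamma$. Together with \eqref{eq:slab}, this proves \eqref{eq:level}.

\emph{(3) Doubling of variables.} Let $\rho$ be a standard mollifier supported in $[0,\gamma]$, and define
\[
E(k,y,t)=\iint|k-U(y-y',t+t')|\,\rho(y')\rho(t')\dd y'\dd t' .
\]
Define $Q(k,y,t)$ in the same way with $|f(k)-f(U)|$. The entropy inequality for $U$ gives $E_t+Q_y\le0$.

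Both $|\partial_t|k-U||$ and $|\partial_y|f(k)-f(U)||$ are bounded by the positive measure $-U_t=f(U)_y$. This measure gives mass at most $|I|$ to a strip $I\times\R_+$. As $\Dt\le\gamma$, we have, uniformly in $y$,
\begin{equation}\label{eq:Qb}
\sum_n\Dt\sup_k\big(|Q_y|+\gamma|Q_{yy}|\big)(k,y,t^n)+\gamma\int_0^\infty\sup_k|E_{tt}(k,y,t)|\dd t\le C .
\end{equation}

Put $X^n=\sum_i|\cC_i|E(u_i^n,\sigma_i,t^n)$. In the cell $\cC_i$, average \eqref{eq:dent} over $\kappa=f(U(\sigma_i-y',t^{n+1}+t'))$. Sum over $i$, using \eqref{eq:cons} and the fact that $Q\ge0$ at the outflow. With $Q$ evaluated at time $t^{n+1}$, this yields
\begin{align*}
X^{n+1}-X^n\le{}&\sum_i|\cC_i|\int_{t^n}^{t^{n+1}}E_t(u_i^n,\sigma_i,t)\dd t+\Dt\sum_{e\text{ inflow}}F_eQ(0,\sigma_{e^+})\\
&+\Dt\sum_i\sum_{e^-=i}F_e\big(Q(u_i^n,\sigma_{e^+})-Q(u_i^n,\sigma_i)\big).
\end{align*}
Expand the first and last sums about $(\sigma_i,t^{n+1})$. The leading terms are $\Dt\sum_i(|\cC_i|E_t+(B\sigma)_iQ_y)$. Since $E_t+Q_y\le0$, their sum over $n$ is at most $C\gamma$, by \eqref{eq:sigma} and \eqref{eq:Qb}. The Taylor remainders sum to at most $C(\Dt+\cD(\sigma)^2)/\gamma\le C\gamma$. Finally, $Q(0,y,t)=0$ for $y\le0$, so the inflow terms sum to at most
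\[
C\sum_{e\text{ inflow}}F_e|\sigma_{e^+}|\le C\cD(\sigma)\le C\gamma .
\]
Hence $X^n\le X^0+C\gamma$. By \eqref{eq:U}, \eqref{eq:level} and \eqref{eq:slab},
\[
X^n=\norm{u_h(t)-U(\tau,t)}_1+O(\gamma)\qquad\text{for }t^n\le t<t^{n+1}.
\]
Since $u_h(0)=1=U(\tau,0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $v_Y$ be the velocity for $e^Y$. The energy estimate, \eqref{eq:strang}, \eqref{eq:Y} and Lemma~\ref{lem:speed} give
\[
\norm{v_Y-v}_2+\norm{v_h-v}_2\prec h^{1/2}.
\]
By Lemmas~\ref{lem:tof} and~\ref{lem:sharp}, $\sup_t\norm{u_h(t)-U(\tau,t)}_1\prec h^{1/2}$.

Now keep $Z$ fixed, and apply Lemma~\ref{lem:sharp} to the approximations for $e^Y$ on meshes whose size tends to zero. They converge to $u$ by Theorem~\ref{thm:fv}, and their velocities converge to $v_Y$. Hence
\[
\sup_{t\le T}\norm{u(t)-U(\tau,t)}_1\le C\norm{v_Y-v}_2(1+\norm{v_Y}_2)(1+\norm{\nabla\tau}_4)\prec h^{1/2}.
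\]
The triangle inequality completes the proof.
\end{proof}

\section{Conclusion}\label{sec:con}

In a planar reservoir, any positive amount of regularity in the rock properties gives H\"older stability and algebraic convergence rates for finite volume and MLMC methods. For lognormal permeability with exponential covariance, the waterflood is computed at essentially the same order as in a homogeneous medium.

The exponent $\theta$ of the general theory is not explicit, and we have assumed a single injection arc. Gravity, which makes the flux non-monotone, is not covered, and neither is continuous updating of the pressure.

The argument is specific to the plane. In three dimensions, every bounded divergence-free field with $v_1=1$ is the Darcy velocity of a uniformly elliptic symmetric $K$, with $P=x_1$. This includes Depauw's example of non-uniqueness \cite{Dep}, which has fractional regularity. A three-dimensional theory would therefore have to use more of the structure of the medium.

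\end{document}
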